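\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}
 {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\bw}{bw}
\let\leq\leqslant
\let\geq\geqslant

\title{Planar graphs with no $t\times t$ grid minor have treewidth at most $3t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that planar graphs with no $t\times t$ grid minor have treewidth at most $3t$. The best previous bound was $4t+4$, due to Cames van Batenburg, Claus, Joret, Petit, Raymond and Robinson (2026). Our bound follows from a bound of $2t+1$ on the branchwidth of these graphs, which is optimal up to the additive constant.

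We also show that the coefficient $2$ cannot be reached for treewidth: for some $\varepsilon>0$ and all large $t$, there is a planar graph with no $t\times t$ grid minor and treewidth at least $(2+\varepsilon)t$. This disproves a conjecture of Grigoriev, Marchal and Usotskaya (2009).
\end{abstract}

\maketitle

\section{Introduction}

For an integer $t\geq 2$, let $g(t)$ denote the maximum treewidth of a planar graph that has no $t\times t$ grid minor. Robertson, Seymour and Thomas~\cite{RST} proved that $g(t)\leq 6t-5$. The bound was lowered to $5t-6$ by Grigoriev~\cite{Gri}, to $\frac92t-\frac{11}{2}$ by Gu and Tamaki~\cite{GT}, and recently to $4t+4$ by Cames van Batenburg, Claus, Joret, Petit, Raymond and Robinson~\cite{CCJPRR}. Our main result is that $g(t)\leq 3t$.

\begin{theorem}\label{thm:main}
For every $t\geq2$, every planar graph with no $t\times t$ grid minor has treewidth at most $3t$.
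\end{theorem}

Robertson and Seymour~\cite{GM10} showed that treewidth and branchwidth satisfy
\[
\tw(G)+1\leq\max\bigl\{\lfloor\tfrac32\bw(G)\rfloor,\,2\bigr\}.
\]
Theorem~\ref{thm:main} is therefore a consequence of the next theorem.

\begin{theorem}\label{thm:bw}
For every $t\geq 2$, every planar graph with no $t\times t$ grid minor has branchwidth at most $2t+1$.
\end{theorem}

Here the previous bound was $3t-3$, by Gu and Tamaki~\cite{GT}. They also gave cylindrical grids with branchwidth $2t-2$ and no $t\times t$ grid minor, so only the additive constant in Theorem~\ref{thm:bw} can be improved.

The same graphs give $g(t)\geq 2t-3$, which was the best lower bound on $g(t)$; see the discussion in~\cite{CCJPRR}. Grigoriev, Marchal and Usotskaya~\cite{GMU} conjectured that $g(t)=2t+o(t)$. Theorem~\ref{thm:bw} proves the analogue of their conjecture for branchwidth. The conjecture itself turns out to be false.

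\begin{theorem}\label{thm:lower}
There exists $\varepsilon>0$ such that $g(t)\geq(2+\varepsilon)t$ for all sufficiently large $t$.
\end{theorem}

Let us describe the proofs informally. The arguments of~\cite{GT,CCJPRR} find the grid inside a $t\times t$ cylindrical grid. We assemble it from a triangle instead. Measure the length of a curve on the sphere by the number of vertices it meets. If the branchwidth is somewhat larger than $2t$, we find a geodesic $P$ of length about $t$, with midpoint $o$, and a point $z$, such that every loop through $o$ separating $P$ from $z$ has length at least about $2t$. We slit the sphere along $P$. Two distance functions then map the slit sphere onto a triangle with base $2t$ and height $t$, and the boundary of the slit goes to the two legs. Closing the slit folds each leg at its midpoint. These are exactly the identifications in the familiar dissection of this triangle into a $t\times t$ square, and the square is our grid.

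The graphs in Theorem~\ref{thm:lower} come from arrangements of $N$ evenly spread great circles, with a long cylindrical grid inserted at every crossing. The Borsuk--Ulam theorem shows that their grid minors have side at most $N+O(1)$, whatever the multiplicities of the crossings. Well-placed crossings of high multiplicity push the treewidth above $(2+\varepsilon)N$.

Two remarks are in order. First, we do not determine $g(t)$ asymptotically: the best coefficient lies between $2+\varepsilon$ and $3$. Our $\varepsilon$ comes from a compactness argument and is not explicit. Second, several ingredients have their origin elsewhere. The far pairs of Section~\ref{sec:far} are a version of the distance that Robertson and Seymour~\cite{GM11} associate with a tangle in a surface. Centrally symmetric plane graphs were studied as extremal examples for branchwidth by Inkmann and Thomas~\cite{IT}. The idea of looking for a counterexample close to the round sphere was suggested by the Zoll spheres of Balacheff, Croke and Katz~\cite{BCK}, whose closed geodesics are longer than twice the diameter.

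Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:far} provides $P$ and $z$, and Section~\ref{sec:main} builds the grid. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, which is independent of Sections~\ref{sec:far} and~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and plane graphs are drawn on the sphere $\Sph$. Disjoint paths are vertex-disjoint. We write $|W|$ for the number of edges of a walk $W$, counted with multiplicity, and $d_H$ for the distance in a graph $H$. The \emph{$t\times t$ grid} is the Cartesian product of two paths on $t$ vertices. The \emph{$k\times h$ cylindrical grid} is the Cartesian product of a cycle on $k$ vertices and a path on $h$ vertices. We call the copies of the cycle its \emph{rings} and the copies of the path its \emph{columns}. See~\cite{Diestel} for minors and treewidth.

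The \emph{order} of a set $X\subseteq E(G)$ is the number of vertices incident both with an edge in $X$ and with an edge outside $X$. Let $\theta\geq3$. A graph of branchwidth at least $\theta$ has a $2$-connected block of branchwidth at least $\theta$. Moreover, by~\cite{GM10}, every graph $G$ of branchwidth at least $\theta$ has a \emph{tangle of order $\theta$}. This is a family of subsets of $E(G)$ of order less than $\theta$, called \emph{small}, such that:
\begin{enumerate}[label=(T\arabic*)]
\item if $X$ has order less than $\theta$, then $X$ or $E(G)\setminus X$ is small;
\item $E(G)$ is not the union of at most three small sets;
\item every set of at most one edge is small.
\end{enumerate}
By (T1) and (T2), we also have:
\begin{enumerate}[label=(T\arabic*),start=4]
\item a set of order less than $\theta$ contained in the union of two small sets is small.
\end{enumerate}

Let $G$ be a $2$-connected plane graph. Its \emph{radial graph} $R$ is the bipartite plane graph obtained by placing a new vertex in each face of $G$, joining it to the vertices of that face, and removing the edges of $G$. Each face of $R$ is bounded by a $4$-cycle and contains exactly one edge of $G$, as a diagonal. We call the closed faces of $R$ \emph{tiles}, and we identify sets of tiles with subsets of $E(G)$.

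Our grid minors come from the following lemma.

\begin{lemma}[{Robertson, Seymour and Thomas~\cite[Section 6]{RST}}]\label{lem:disk}
Let $t\geq2$, and let $G$ be drawn in a closed disk whose boundary is divided into four consecutive closed arcs $A_1,A_2,A_3,A_4$. If $G$ has $t$ disjoint paths from $A_1$ to $A_3$ and $t$ disjoint paths from $A_2$ to $A_4$, then $G$ has a $t\times t$ grid minor.
\end{lemma}

The lemma is usually stated with $4t$ distinct ends on the boundary. One reduces to that case by enlarging the disk and extending the paths with pendant edges, which does not create a grid minor.

Finally, we use the easy direction of the duality theorem for treewidth~\cite{ST}: if $G$ has a family of pairwise intersecting connected subgraphs, and no set of fewer than $w$ vertices meets them all, then $\tw(G)\geq w-1$.

\section{Far pairs in the radial graph}\label{sec:far}

Throughout this section, $G$ is a $2$-connected plane graph with a tangle of order $\theta\geq 3$, and $R$ is its radial graph.

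A \emph{complex} is a subset $K$ of $\Sph$ that is a union of vertices, closed edges and tiles of $R$. If $K$ contains $e(K)$ edges and $f(K)$ tiles, let
\[
\lambda(K)=e(K)-2f(K).
\]
Then $2\lambda(K)$ is the number of pairs $(e,q)$ such that $e$ is an edge in $K$ and $q$ is a tile incident with $e$ and not in $K$. We record three consequences.
\begin{itemize}
\item The function $\lambda$ is nonnegative, and $\lambda(K\cup K')+\lambda(K\cap K')=\lambda(K)+\lambda(K')$. In particular, a component $K_0$ of $K$ has $\lambda(K_0)\leq\lambda(K)$.
\item The set of tiles of $K$ has order at most $\lambda(K)$. Indeed, each vertex counted by the order is an end of $e$ in at least two of the pairs, and each edge of $R$ has only one end in $V(G)$.
\item If $K$ is connected, then the components of $\Sph\setminus K$, called the \emph{regions} of $K$, are open disks. They are bounded by closed walks of total length $2\lambda(K)$.
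\end{itemize}

A \emph{patch} is a connected complex $K$ with $\lambda(K)<\theta$ whose set of tiles is small. Two vertices of $R$ are \emph{far} if no patch contains both. A path with fewer than $\theta$ edges is a patch, so far vertices are at distance at least $\theta$. This section proves the following.

\begin{theorem}\label{thm:far}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every vertex of $R$ is far from some vertex.
\item There are two far vertices at distance exactly $\theta$ in $R$.
\end{enumerate}
\end{theorem}

Part (i) is a variant of a result of~\cite{GM11}, and our proof of it uses the standard tree and co-tree argument. Both parts rest on a convexity property.

\begin{lemma}\label{lem:convex}
An inclusion-wise maximal patch $K$ has exactly one region, and it contains every shortest path of $R$ between two of its vertices.
\end{lemma}

\begin{proof}
By (T2), $K$ has at least one region. Assuming that the lemma fails, we find two connected complexes $K',K''$ that properly contain $K$, share no tile outside $K$, and satisfy $\lambda(K'),\lambda(K'')\leq\lambda(K)$. This is a contradiction. Indeed, neither is a patch, so by (T1) the tiles outside $K'$ form a small set, and so do the tiles outside $K''$. Together with the tiles of $K$, these two sets violate (T2).

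If $K$ has several regions, obtain $K'$ by adding one of them to $K$, and $K''$ by adding all the others.

Now suppose that $K$ has a single region $B$, and that some shortest path with ends in $K$ leaves $K$. This path has a subpath $S$ whose ends are in $K$ and whose interior is in $B$. The path $S$ splits $B$ into two open disks $B',B''$. It splits the boundary walk of $B$ into two walks $W',W''$ between the ends of $S$, where $B'$ is bounded by $S$ and $W'$, and $B''$ by $S$ and $W''$. Since $|S|\leq|W'|$ and $|S|\leq|W''|$, we can take $K'=\Sph\setminus B'$ and $K''=\Sph\setminus B''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
(i) Suppose that no vertex is far from $o$. For each vertex $y$, choose a maximal patch $K_y$ containing $o$ and $y$. Let $T$ be a breadth-first search tree of $R$ rooted at $o$.

Consider an edge $e\notin E(T)$, and let $y$ be its end farther from $o$. The fundamental cycle $C_e$ lies in the union of two shortest $o$--$y$ paths, and hence in $K_y$, by Lemma~\ref{lem:convex}. Every maximal patch containing $C_e$ has only one region, so it contains one of the two closed disks bounded by $C_e$. By (T2), this is the same disk for all such patches. Call it $D_e$.

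The duals of the edges outside $T$ form a spanning tree of the dual of $R$. Orient the dual of each such edge $e$ out of $D_e$, and let the tile $q$ be a sink. Then every tile other than $q$ lies in $D_e$ for some edge $e\notin E(T)$ of $q$.

The distances from $o$ around $q$ read $i,i+1,i+2,i+1$ or $i,i+1,i,i+1$, for some $i$. So $q$ has corners $y,y'$, possibly equal, such that every edge of $q$ is on a shortest path from $o$ to $y$ or to $y'$. By Lemma~\ref{lem:convex}, for each edge $e\notin E(T)$ of $q$, one of $K_y,K_{y'}$ contains $e$, hence $C_e$, and hence $D_e$. Thus $K_y$, $K_{y'}$ and $q$ cover all the tiles, contrary to (T2) and (T3).

(ii) Choose a far pair at minimum distance $m\geq\theta$, and let $v_0v_1\dots v_m$ be a shortest path joining it. Suppose that $m>\theta$. By minimality, there are maximal patches $K_1\ni v_1,v_m$ and $K_2\ni v_0,v_{m-1}$. Both contain the path $v_1\dots v_{m-1}$, by Lemma~\ref{lem:convex}. Let $K_0$ be the component of $K_1\cap K_2$ containing this path.

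Let $B_i$ be the region of $K_i$. As $v_0$ and $v_m$ are far, $B_1$ contains the interior of the edge $v_0v_1$, and $B_2$ contains the interior of the edge $v_{m-1}v_m$. By (T2), $B_1$ and $B_2$ intersect, so they lie in one region of $K_0$. The boundary walk of that region visits both $v_1$ and $v_{m-1}$. Therefore
\[
\lambda(K_1\cap K_2)\geq\lambda(K_0)\geq m-2\geq\theta-1.
\]
It follows that $\lambda(K_1\cup K_2)\leq 2(\theta-1)-(\theta-1)<\theta$. By (T4), $K_1\cup K_2$ is a patch. It contains $v_0$ and $v_m$, a contradiction.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We now prove Theorem~\ref{thm:bw}, and with it Theorem~\ref{thm:main}. Let $t\geq2$ and $n=t+1$. It suffices to show that a $2$-connected plane graph $G$ with a tangle of order $\theta=2n$ has a $t\times t$ grid minor.

Let $R$ be the radial graph of $G$. By Theorem~\ref{thm:far}(ii), $R$ has a path $P$ of length $2n$ whose ends $p,p'$ are far. Let $o$ be its middle vertex. By Theorem~\ref{thm:far}(i), some vertex $z$ is far from $o$. As $d_R(o,z)\geq2n$, the vertex $z$ is not on $P$.

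\medskip
\noindent\textbf{Step 1: Opening the slit.}

Cut $\Sph$ along $P$, doubling the edges and internal vertices of $P$. The result is a closed disk $\Delta$, which we view as a subset of the plane. The graphs $R$ and $G$ become graphs $R'$ and $G'$ drawn in $\Delta$, with the same tiles. The boundary of $\Delta$ is a cycle of $R'$ with vertices $b_i$, indexed modulo $4n$. We choose the indices so that $b_0$ and $b_{2n}$ are the copies of $o$, while $b_n=p$ and $b_{-n}=p'$. Closing the slit identifies $b_i$ with $b_{2n-i}$.

For a closed walk $W$ in $R'$, let $I(W)$ be the set of tiles around whose interior $W$ winds an odd number of times. An edge of $R'$ is traversed an odd number of times by $W$ if and only if it is incident with exactly one tile of $I(W)$.

\begin{claim}\label{cl:small}
If $W$ is a closed walk in $R'$ with $|W|<4n$, then $I(W)$ is small.
\end{claim}

\begin{proofclaim}
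Let $K$ be the complex formed by $P$ and the tiles outside $I(W)$. Consider a pair $(e,q)$ counted by $2\lambda(K)$, and let $e'$ be the copy of $e$ in $R'$ that is incident with $q$. Either $e'$ is on the boundary of $\Delta$, or its other tile is outside $I(W)$. So $q$ is the only tile of $I(W)$ incident with $e'$. Hence $e'$ is on $W$ and determines the pair, which gives $\lambda(K)\leq|W|/2<\theta$.

If the tiles of $K$ formed a small set, then by (T4) the component of $K$ containing $P$ would be a patch. This is impossible, as $p$ and $p'$ are far. So $I(W)$ is small by (T1).
\end{proofclaim}

\begin{claim}\label{cl:wind}
If $W$ is a closed walk in $R'$ through $b_0$ or $b_{2n}$ with $|W|<4n$, then $W$ avoids $z$ and winds an even number of times around $z$.
\end{claim}

\begin{proofclaim}
Let $L'\subseteq\Delta$ be the union of $W$ and the tiles of $I(W)$. This set is connected. An edge in $L'$ that is incident with exactly $i$ tiles of $I(W)$ is traversed at least $2-i$ times by $W$. Summing over the edges, we get $2e(L')-4f(L')\leq|W|$. Closing the slit does not increase the number of edges, so it turns $L'$ into a connected complex $L$ with $\lambda(L)<\theta$. By Claim~\ref{cl:small}, $L$ is a patch. It contains $o$, so it does not contain $z$.
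\end{proofclaim}

For $v\in V(R')$, let $u(v)=d_{R'}(b_0,v)$. Note that $u(z)\geq 2n$.

\begin{claim}\label{cl:u}
We have $u(b_i)=|i|$ whenever $|i|\leq2n$.
\end{claim}

\begin{proofclaim}
It is enough to show that $u(b_{2n})\geq 2n$. A shorter path from $b_0$ to $b_{2n}$ forms, with the two halves of the boundary of $\Delta$, two closed walks $W_1,W_2$ of length less than $4n$. Every tile is in $I(W_1)$ or $I(W_2)$. This contradicts Claim~\ref{cl:small} and (T2).
\end{proofclaim}

\medskip
\noindent\textbf{Step 2: Finding two families of disjoint paths.}

Let $J$ be the set of integers $j$ with $b_j\in V(G')$. It consists either of all even integers or of all odd integers.

Fix $j\in J$ with $0<j<2n$. Consider the subgraph of $G'$ on the vertices with $u=j$ in which an edge is kept if the other two corners of its tile have values $j-1$ and $j+1$. Since $u$ changes by exactly $1$ along each edge of $R'$, the degree of a vertex $v$ in this subgraph is the number of tiles at $v$ whose two corners adjacent to $v$ have different values. This number is even if $v$ is in the interior of $\Delta$. If $v=b_i$, it is odd exactly when $u(b_{i-1})\neq u(b_{i+1})$. By Claim~\ref{cl:u}, the vertices of odd degree are $b_{-j}$ and $b_j$. Hence $G'$ has a path $H_j$ from $b_{-j}$ to $b_j$ on whose vertices $u=j$, and each of whose edges lies in a tile with a corner of value $j-1$. The paths $H_j$ are pairwise disjoint, and they meet the boundary of $\Delta$ only at their ends.

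Let $m$ be the element of $J$ in $\{2n-2,2n-1\}$. Let $\Delta'$ be the closed disk bounded by $H_m$ and the path $b_{-m}\dots b_0\dots b_m$. It contains all the paths $H_j$.

\begin{claim}\label{cl:z}
The vertex $z$ is not in $\Delta'$.
\end{claim}

\begin{proofclaim}
In the boundary of $\Delta'$, replace each edge of $H_m$ by the two sides of its tile that meet at the corner of value $m-1$. This gives a closed walk $W$ in $R'$ on which $u\leq m$. As $u(z)>m$, the vertex $z$ is not on the boundary of $\Delta'$, and the replacement does not change the winding number around $z$.

Fix a shortest path from $b_0$ to each vertex of $W$. Each edge of $W$ forms, with the paths to its two ends, a closed walk through $b_0$ of length at most $2m<4n$. The winding numbers of these walks around $z$ add up to that of $W$, and they are all even by Claim~\ref{cl:wind}.
\end{proofclaim}

Let $R''$ be the subgraph of $R'$ drawn in $\Delta'$. It is connected, because every vertex of $R''$ has a path in $R''$ to the boundary of $\Delta'$, and every edge of $H_m$ can be bypassed in $R''$ along two sides of its tile. For $v\in V(R'')$, let
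\[
\phi(v)=d_{R''}(b_{-m},v)-m.
\]

\begin{claim}\label{cl:phi}
We have $\phi(b_i)=i$ whenever $|i|\leq m$.
\end{claim}

\begin{proofclaim}
Otherwise $R''$ has a path $S$ from $b_{-m}$ to $b_m$ with $|S|<2m$. Let $S'$ be the boundary path $b_m\dots b_{2n}\dots b_{4n-m}$. Together, $S$ and $S'$ form a closed walk $W$ through $b_{2n}$ of length less than $4n$. By Claim~\ref{cl:z}, $z$ lies inside the simple closed curve $H_m\cup S'$, and $S$ can be deformed to $H_m$ within $\Delta'$ without meeting $z$. So $W$ winds once around $z$, contrary to Claim~\ref{cl:wind}.
\end{proofclaim}

Let $j\in J$ with $|j|<m$. We repeat the parity argument with $\phi$ in place of $u$, using only the tiles contained in $\Delta'$. If a vertex of $G'$ lies in $\Delta'\setminus H_m$, then all its tiles are contained in $\Delta'$, so the parity of its degree is determined as before. By Claim~\ref{cl:phi}, $b_j$ is the only vertex of odd degree outside $H_m$. Hence $G'$ has a path $V_j\subseteq\Delta'$ from $b_j$ to $H_m$ on whose vertices $\phi=j$, and which meets the boundary of $\Delta'$ only at its ends. Let $V_m$ and $V_{-m}$ be the one-vertex paths $b_m$ and $b_{-m}$. The paths $V_j$ are pairwise disjoint.

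\medskip
\noindent\textbf{Step 3: Closing the slit.}

On $\Delta'$, closing the slit folds the boundary path $b_{2n-m}\dots b_m$ at its middle vertex $p$, and folds $b_{-m}\dots b_{m-2n}$ at its middle vertex $p'$. There are no other identifications. So $\Delta'$ becomes a closed disk $D\subseteq\Sph$ with $p$ and $p'$ in its interior. From now on we view the paths $H_j$ and $V_j$ in $G$.

For $j\in J$ with $|j|<n$, let
\[
U_j=\begin{cases}
V_j\cup V_{2n-j}&\text{if } j>0,\\
V_0&\text{if } j=0,\\
V_j\cup V_{-2n-j}&\text{if } j<0.
\end{cases}
\]
These are pairwise disjoint paths of $G$, and there are at least $n-1=t$ of them. Each meets the boundary of $D$ exactly in its two ends. Each also separates $p$ from $p'$ in $D$. Indeed, for $j>0$, the part of $\Delta'$ between $V_j$ and $V_{2n-j}$ contains $p$ but not $p'$, and it is glued only to itself, so it becomes one side of $U_j$. The case $j<0$ is symmetric. For $j=0$, each side of $V_0$ in $\Delta'$ is glued only to itself.

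The paths $U_j$ are thus linearly ordered from $p$ to $p'$. Let $U$ be the first and $U'$ the last, and let $D'$ be the closed part of $D$ between them. It is a disk bounded by $U$, $U'$ and two arcs of the boundary of $D$, and every $U_j$ joins these two arcs. By Lemma~\ref{lem:disk}, it remains to find $t$ disjoint $U$--$U'$ paths in $D'$.

For $j\in J$ with $0<j<n$, the union $C_j=H_j\cup H_{2n-j}$ is a cycle of $G$. The part of $\Delta'$ between $H_j$ and $H_{2n-j}$ becomes a disk in $D$ bounded by $C_j$, with $p$ and $p'$ in its interior. The component of $D\setminus U$ containing $p$ reaches the boundary of $D$, so it contains a point of $C_j$. Likewise, the component of $D\setminus U'$ containing $p'$ contains a point of $C_j$. The two arcs of $C_j$ between these points contain two disjoint $U$--$U'$ paths in $D'$. If $n\in J$, then $H_n$ joins $p$ to $p'$ and contains one more such path.

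The cycles $C_j$ and the path $H_n$ are pairwise disjoint. So the number of disjoint $U$--$U'$ paths obtained is $|J\cap\{1,\dots,2n-1\}|\geq n-1=t$. This completes the proof of Theorem~\ref{thm:bw}. \qed

\section{Proof of the lower bound}\label{sec:lower}

In this section $\Sph$ is the unit sphere in $\mathbb R^3$. Let $\delta$ be the spherical distance, scaled so that antipodal points are at distance $2$. Thus $\delta(x,y)+\delta(y,-x)=2$ for all $x,y\in\Sph$.

\subsection{Maps from the sphere onto a square}

Let $\|\cdot\|$ be the maximum norm on $\mathbb R^2$. Let $Q$ be the topological sphere obtained from the square $[-1,1]^2$ by collapsing its boundary to a point $\infty$. We set $h(a)=1-\|a\|$ and give $Q$ the metric
\[
d_Q(a,b)=\min\{\|a-b\|,\ h(a)+h(b)\}.
\]
In particular, $h(a)=d_Q(a,\infty)$. A grid minor will give us a map from $\Sph$ onto $Q$. The next lemma finds a half great circle whose image under such a map is long, as witnessed by three points that stay away from $\infty$.

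\begin{lemma}\label{lem:BU}
There exists $\eta\in(0,1]$ with the following property. Let $F\colon\Sph\to Q$ be a continuous surjection such that $d_Q(F(x),F(y))\leq\delta(x,y)+\eta$ for all $x,y$. Then there are $x,y\in\Sph$ such that $h\geq\eta$ at each of $F(x)$, $F(y)$, $F(-x)$, and
\[
d_Q(F(x),F(y))=d_Q(F(y),F(-x))=1.
\]
\end{lemma}

\begin{proof}
Suppose that for every $i\geq1$ there is a counterexample $F_i$ with $\eta=1/i$. Write $\sigma(a)=a_1+a_2$. If $\sigma(a)\geq0$, then some coordinate of $a$ equals $\|a\|$, and so
\begin{equation}\label{eq:sigma}
\|a+(r,r)\|=\|a\|+r\qquad\text{for all } r\geq0.
\end{equation}
Consequently, if $h(a)=h(b)=r\in(0,1)$ and $\sigma(a),\sigma(b)\geq0$, then the point $(-r,-r)$ is at distance $1$ in $Q$ from both $a$ and $b$. If $\sigma(a),\sigma(b)\leq0$, the same holds for $(r,r)$. Both points have $h=1-r$. Since $F_i$ is a surjective counterexample, we obtain
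\begin{equation}\label{eq:star}
h(F_i(x))=h(F_i(-x))\in[\tfrac1i,1-\tfrac1i]
\quad\Longrightarrow\quad \sigma(F_i(x))\,\sigma(F_i(-x))<0.
\end{equation}

By the Arzel\`a--Ascoli diagonal argument, a subsequence of $(F_i)$ converges uniformly to a $1$-Lipschitz map $F\colon\Sph\to Q$. By compactness, $F$ is surjective. For $c\in F^{-1}(0)$, let $H_c$ be the open hemisphere centered at $c$. Its image avoids $\infty$. Since $H_c$ is convex, and $d_Q$ agrees locally with the norm on the open square, $F$ is $1$-Lipschitz on $H_c$ also with respect to the norm. It therefore extends to a $1$-Lipschitz map $\Phi_c\colon\overline{H_c}\to[-1,1]^2$, which agrees with $F$ once the boundary of the square is collapsed. For $x\in\partial H_c$ and every $a$ in the image of $\Phi_c$, we have
\begin{equation}\label{eq:interval}
\|\Phi_c(x)-a\|+\|a-\Phi_c(-x)\|\leq2.
\end{equation}

\begin{claim}\label{cl:centers}
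The set $F^{-1}(0)$ contains no two antipodal points.
\end{claim}

\begin{proofclaim}
If it contains $c$ and $-c$, then the images of $\Phi_c$ and $\Phi_{-c}$ cover the open square. Being compact, they cover the closed square. Preimages of two distinct corners under one of these maps are antipodal. So each image contains exactly two corners, and the two pairs are complementary. By~\eqref{eq:interval}, an image containing two opposite corners lies in the diagonal between them, and an image containing two adjacent corners lies in the triangle that they span with $0$. Neither two diagonals nor two opposite triangles cover the square.
\end{proofclaim}

Fix $c\in F^{-1}(0)$. Define a continuous function $\psi\colon\Sph\to[-2,2]$ by setting $\psi=\sigma\circ\Phi_c$ on $\overline{H_c}$ and extending it by reflection in the plane of $\partial H_c$.

\begin{claim}\label{cl:tips}
If $F(x)=F(-x)=\infty$, then $\psi(x)\psi(-x)<0$.
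\end{claim}

\begin{proofclaim}
For every $c'\in F^{-1}(0)$, neither $x$ nor $-x$ is in $H_{c'}$, so both are on $\partial H_{c'}$. By Claim~\ref{cl:centers}, $H_c\cap H_{c'}$ is nonempty, and so it has $x$ and $-x$ in its closure. Hence $\Phi_{c'}(\pm x)=\Phi_c(\pm x)$.

The union of the hemispheres $H_{c'}$ is an open set containing $F^{-1}(0)$. By compactness and surjectivity, its image contains a neighborhood of $0$. Applying~\eqref{eq:interval} to each $c'$, we see that~\eqref{eq:interval} holds for all $a$ near $0$. Now $\|\Phi_c(\pm x)\|=1$. If $\psi(x),\psi(-x)\geq0$, then $a=(-r,-r)$ with small $r>0$ contradicts~\eqref{eq:sigma}. If $\psi(x),\psi(-x)\leq0$, use $a=(r,r)$ instead.
\end{proofclaim}

By Claims~\ref{cl:centers} and~\ref{cl:tips} and compactness, there is $\gamma>0$ such that, for every $x\in\Sph$,
\begin{itemize}
\item $\min\{h(F(x)),h(F(-x))\}\leq1-2\gamma$, and
\item if $\max\{h(F(x)),h(F(-x))\}\leq3\gamma$, then $\psi(x)\psi(-x)<-\gamma$.
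\end{itemize}
Fix $i>1/\gamma$ such that $d_Q(F_i(x),F(x))<\gamma/4$ for all $x$. Let $h_i=h\circ F_i$ and
\[
Z=\{x\in\Sph: h_i(x)=h_i(-x)\}.
\]
Then $h_i\leq1-\gamma$ on $Z$. For $x\in Z$, let $\tau(x)$ be the sign of $\sigma(F_i(x))$ if $h_i(x)\geq2\gamma$, and the sign of $\psi(x)$ if $h_i(x)\leq2\gamma$. By~\eqref{eq:star} and the choice of $\gamma$, each of these two rules defines a continuous odd function with values $\pm1$ on its closed domain.

The two rules agree when $h_i(x)=2\gamma$. To see this, we may assume by oddness that $x\in\overline{H_c}$. Since $d_Q(F_i(x),F(x))<\gamma/4<h_i(x)$, we have $\|F_i(x)-\Phi_c(x)\|<\gamma/4$. So $|\sigma(F_i(x))-\psi(x)|<\gamma/2$, whereas $|\psi(x)|>\gamma/2$.

Thus $\tau\colon Z\to\{-1,1\}$ is continuous and odd. Extend it to a continuous real function on $\Sph$. The Borsuk--Ulam theorem, applied to $(h_i,\tau)$, gives a point $x\in Z$ with $\tau(x)=\tau(-x)$, a contradiction.
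\end{proof}

\subsection{Arrangements with no large grid minor}

Fix $\eta$ as in Lemma~\ref{lem:BU}, and let $\alpha=\eta/100$. A set $\cA$ of $N\geq2$ great circles is \emph{well spread} if, for all $x,y\in\Sph$, all but at most $(\delta(x,y)/2+\alpha)N$ of the circles have $x$ and $y$ strictly on the same side. Taking $x=y$ shows that no point is on more than $\alpha N$ circles.

Let $A$ be the plane graph formed by such a set $\cA$. Its vertices are the crossing points, and its edges are the arcs between consecutive crossings. Each circle is a cycle of $A$ and any two circles share two vertices, so $A$ is $2$-connected. Choose small disjoint closed disks $D_v$ around the vertices $v$ of $A$, each meeting only the circles through its center.

For an integer $L\geq1$, the plane graph $G(\cA,L)$ is obtained from $A$ as follows. Replace each vertex $v$ by a $\deg(v)\times L$ cylindrical grid drawn in the interior of $D_v$. Attach the edges formerly incident with $v$ to distinct vertices of the outermost ring, in their cyclic order. Outside the disks, the drawing is unchanged.

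\begin{lemma}\label{lem:nogrid}
If $\cA$ is a well spread set of $N$ great circles, then $G(\cA,L)$ has no $t\times t$ grid minor for $t\geq N+19$.
\end{lemma}

\begin{proof}
Suppose that $G=G(\cA,L)$ has such a minor. Let $m=\alpha N$, and note that $2\leq m\leq t/100$. We rescale the square defining $Q$ to $[0,t]^2$, and write $d=\frac t2d_Q$ for the rescaled metric.

\medskip
\noindent\textbf{Step 1: Counting separating circles.}

For each $C\in\cA$, choose a unit normal $n_C$. For a small $\omega>0$, let $\chi_C(x)$ be $\langle n_C,x\rangle/\omega$ truncated to $[-\frac12,\frac12]$, and call the set where $|\chi_C|<\frac12$ the \emph{band} of $C$. Take $\omega$ so small that each $D_v$ meets only the bands of the circles through $v$, and that each point of
\[
\Omega=\Sph\setminus\textstyle\bigcup_v\operatorname{int}D_v
\]
is in at most one band. Define a continuous pseudometric on $\Sph$ by
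\[
\rho(x,y)=\sum_{C\in\cA}|\chi_C(x)-\chi_C(y)|.
\]
Each $D_v$ has $\rho$-diameter at most $m$. Each point is in at most $m$ bands, so
\begin{equation}\label{eq:rho}
\rho(x,y)\leq\tfrac N2\delta(x,y)+3m\qquad\text{for all }x,y\in\Sph.
\end{equation}
Along any great circle, $\chi_C$ has total variation at most $2$. Since $\chi_C$ is odd, it has total variation at most $1$ along a half great circle. Hence every half great circle has $\rho$-length at most $N$.

\medskip
\noindent\textbf{Step 2: Turning the minor into a map.}

Draw the $t\times t$ grid $\Gamma$ in $Q$, with straight edges and with its vertices at the points $(i-\frac12,j-\frac12)$ for $1\leq i,j\leq t$. Each inner face has an integer point as its \emph{center}, and we take $\infty$ as the center of the outer face. Every point of a closed face is within distance $\frac12$ of its center.

Choose a spanning tree in each branch set of the minor, and an edge of $G$ for each edge of the grid. Collapsing each tree to a point gives a sphere with a drawing of the grid. The grid is a subdivision of a $3$-connected graph, so this drawing is unique up to homeomorphism. We thus obtain a continuous map $F_0\colon\Sph\to Q$ of degree $\pm1$ under which the preimages of the vertices and open edges of $\Gamma$ are the chosen trees and open edges.

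Each face of $G$ is mapped into a face of $\Gamma$. Two faces sharing an edge are mapped into faces whose closures meet, and so whose centers are at distance at most $1$. Let $x,y\in\Omega$, and choose faces of $A$ containing $x$ and $y$ in their closures. At most $\rho(x,y)+2$ circles separate these two faces, so we can pass from one to the other by crossing at most that many edges of $A$. The same then holds for the corresponding faces of $G$. Therefore
\begin{equation}\label{eq:F0}
d(F_0(x),F_0(y))\leq\rho(x,y)+3\qquad\text{for all }x,y\in\Omega.
\end{equation}

\medskip
\noindent\textbf{Step 3: Redefining the map on the disks.}

We define a continuous map $F\colon\Sph\to Q$ that agrees with $F_0$ on $\Omega$. Call $D_v$ \emph{bad} if $F_0(\partial D_v)$ lies in the closed ball of radius $6m$ around $\infty$, and \emph{good} otherwise. That ball is a topological disk. On a bad disk, we let $F$ be any continuous extension with values in the ball.

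Let $D_v$ be good. By~\eqref{eq:F0}, the set $F_0(\partial D_v)$ has diameter at most $m+3\leq3m$. So it is at distance more than $3m$ from $\infty$, and $d$ agrees with the norm on it. We extend each coordinate $f$ of $F_0|_{\partial D_v}$ using McShane's formula~\cite{McS}. For $x\in D_v$, let
\[
\tilde f(x)=\min_{y\in\partial D_v}\bigl(f(y)+\rho(x,y)\bigr).
\]
Then $\tilde f$ is $1$-Lipschitz for $\rho$, and $0\leq f-\tilde f\leq3$ on $\partial D_v$. Extend $f-\tilde f$ to a continuous function $D_v\to[0,3]$ and add it to $\tilde f$. The two resulting coordinates define $F$ on $D_v$. They vary by at most $3m$, so $F(D_v)$ lies in the open square. We now have
\begin{equation}\label{eq:F}
d(F(x),F(y))\leq\rho(x,y)+3
\end{equation}
whenever $x$ and $y$ are both in $\Omega$ or both in the same good disk.

\begin{claim}\label{cl:onto}
The map $F$ is surjective.
\end{claim}

\begin{proofclaim}
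Consider a disk $D_v$. The set $F(D_v)$ lies within distance $6m$ of $\infty$ or in a square of side $3m$. As $t\geq100m$, it is disjoint from some square subgrid $\Gamma'$ of $\Gamma$ of side $\lceil4m\rceil$. Then $F_0^{-1}(\Gamma')$ is a connected subgraph of $G$ that avoids $\partial D_v$. It has $\Gamma'$ as a minor, so its treewidth is at least $4m$. The cylindrical grid in $D_v$ has treewidth less than $2\deg(v)\leq4m$. Hence $F_0^{-1}(\Gamma')$ is disjoint from $D_v$.

So some point of $Q$ lies in neither $F(D_v)$ nor $F_0(D_v)$. The complement of a point in $Q$ is a plane, so $F$ and $F_0$ are homotopic on $D_v$ relative to $\partial D_v$. This holds for every $v$, and thus $F$ has degree $\pm1$.
\end{proofclaim}

\medskip
\noindent\textbf{Step 4: Applying Lemma~\ref{lem:BU}.}

Each set $F(D_v)$ has diameter at most $12m$. Given $x,y\in\Sph$, move each of them that is in a disk to the boundary of that disk. By~\eqref{eq:F0} and~\eqref{eq:rho},
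\[
d(F(x),F(y))\leq24m+\rho(x,y)+2m+3\leq\tfrac N2\delta(x,y)+31m.
\]
As $t\geq N$, this gives $d_Q(F(x),F(y))\leq\delta(x,y)+62\alpha$. By Claim~\ref{cl:onto}, Lemma~\ref{lem:BU} applies to $F$. Let $x,y$ be the points that it provides. The images of $x$, $y$ and $-x$ are at $d$-distance at least $\eta t/2\geq50m$ from $\infty$, so none of these three points is in a bad disk.

Take a half great circle from $x$ through $y$ to $-x$. Cut it at $y$, and cut each of the two resulting arcs at its first and last points in $\Omega$, if it has any. This gives at most six arcs, and~\eqref{eq:F} applies to the two ends of each. Hence
\[
t=d(F(x),F(y))+d(F(y),F(-x))\leq N+18,
\]
a contradiction.
\end{proof}

\subsection{Arrangements with large treewidth}

Let $p_1,p_2,\dots$ be independent uniformly random points of $\Sph$. For $i\neq j$, let $C_{ij}$ be the great circle through $p_i$ and $p_j$, and let $n_{ij}$ be the unit vector in the direction of $p_i\times p_j$. Almost surely, every three of the points are linearly independent. By the strong law of large numbers for U-statistics, almost surely the empirical distribution of the vectors $n_{ij}$ with $i,j\leq k$ converges weakly to the uniform distribution as $k\to\infty$. Fix a sequence with both properties.

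There is an integer $k\geq6$ such that, for all $x,y\in\Sph$, the proportion of ordered pairs of distinct $i,j\leq k$ with
\begin{equation}\label{eq:k}
\langle n_{ij},x\rangle\langle n_{ij},y\rangle\leq2/k
\end{equation}
is at most $\delta(x,y)/2+\alpha$. Otherwise, take a limit point $(x,y)$ of violating pairs as $k\to\infty$. By weak convergence, for every $\xi>0$ the closed set $\{n\in\Sph:\langle n,x\rangle\langle n,y\rangle\leq\xi\}$ has uniform measure at least $\delta(x,y)/2+\alpha$. But this measure tends to $\delta(x,y)/2$ as $\xi\to0$. We fix such a $k$ from now on.

Let $s\geq1$. For distinct $i,j\leq k$, form a \emph{bundle at $p_i$} by rotating $C_{ij}$ about the axis $p_i$ through $s$ distinct positive angles. We take these angles smaller than $1/k$, and smaller than the angle between any two of the circles $C_{il}$ with $l\leq k$, $l\neq i$. A circle in a bundle at $p_i$ then contains no other point among $p_1,\dots,p_k$. In the cyclic order of the great circles through $p_i$, the $k-1$ bundles at $p_i$ alternate with the $k-1$ circles $C_{il}$.

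Let $\cA$ be the union of all the bundles, and let $A$ be its plane graph. The set $\cA$ consists of
\[
N=k(k-1)s
\]
distinct circles. It is well spread, because each rotation changes the left side of~\eqref{eq:k} by at most $2/k$.

The points $\pm p_1,\dots,\pm p_k$ are vertices of $A$. \emph{Mark} all of them except $-p_k$. A set of vertices of $A$ is \emph{light} if it contains at most $k-1$ of the $2k-1$ marked vertices. Thus a set is light if and only if its complement is not. We call a set of vertices \emph{connected} if it is nonempty and induces a connected subgraph of $A$.

\begin{lemma}\label{lem:three}
Let $X_1,X_2,X_3$ be a partition of $V(A)$ into connected, pairwise adjacent, light sets. Then at least $2N+s$ edges of $A$ join different parts.
\end{lemma}

\begin{proof}
The circles are edge-disjoint cycles of $A$, and a cycle meeting $r\geq2$ parts has at least $r$ edges joining different parts. So it suffices to show that every circle meets at least two parts, and that all the circles of some bundle meet three.

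Suppose that all the vertices of a circle $C$ are in $X_1$, say. The connected set $X_2\cup X_3$ then lies in an open hemisphere bounded by $C$. Since $C$ passes through one of the pairs $\pm p_i$, this hemisphere contains at most $k-1$ marked vertices. So both $X_1$ and its complement are light, which is impossible.

Let $a_l$ be the number of marked vertices in $X_l$, and assume that $a_3$ is the smallest. Then $1\leq a_3\leq(2k-1)/3$. Choose $i$ such that $p_i$ or $-p_i$ is in $X_3$. Every circle in a bundle at $p_i$ meets $X_3$. For $l\in\{1,2\}$, let $r_l$ be the number of bundles at $p_i$ that contain a circle disjoint from $X_l$.

We claim that $r_l\leq k-a_l$. This is clear if $r_l=0$. Otherwise, choose a circle disjoint from $X_l$ in each of these bundles. The chosen circles divide the sphere into $r_l$ pairs of opposite open lunes. Each pair of lunes contains at least one of the $k-1$ pairs $\pm p_j$ with $j\neq i$. So each lune contains at most $(k-1)-(r_l-1)$ marked vertices. As $X_l$ lies in a single lune, the claim follows. Therefore
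\[
r_1+r_2\leq2k-a_1-a_2=a_3+1\leq\frac{2k+2}{3}<k-1.
\]
Hence, in some bundle at $p_i$, every circle meets all three parts.
\end{proof}

Let $w=2N+s$. A connected set $K\subseteq V(A)$ is \emph{central} if the vertex set of every component of $A-K$ is light.

\begin{lemma}\label{lem:central}
Any two central sets intersect. Moreover, for every $Y\subseteq E(A)$ with $|Y|<w$, the vertex set of some component of $A-Y$ is central.
\end{lemma}

\begin{proof}
Suppose that $K,K'$ are disjoint central sets. Then $K'$ lies in the vertex set $X$ of a component of $A-K$. The complement of $X$ is connected, disjoint from $K'$, and not light. This contradicts the centrality of $K'$.

For the second statement, call the vertex sets of the components of $A-Y$ \emph{pieces}. We may assume that there are at least two pieces. Since $A$ is connected, some piece has a connected complement, and either this piece or its complement is light. So we can choose a maximal light union of pieces $X$ such that $X$ and its complement are both connected.

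Suppose that two pieces outside $X$ are adjacent to $X$. Split the complement of $X$ into two connected unions of pieces $X_2,X_3$, each containing one of these two pieces. By maximality, neither $X\cup X_2$ nor $X\cup X_3$ is light, so $X_3$ and $X_2$ are light. All the edges between different parts of the partition $X,X_2,X_3$ belong to $Y$. This contradicts Lemma~\ref{lem:three}.

So exactly one piece $K$ outside $X$ is adjacent to $X$, and $X$ is the vertex set of a component of $A-K$. If $X'$ is the vertex set of another component of $A-K$, then its complement is a connected union of pieces that properly contains $X$. By maximality this complement is not light, so $X'$ is light. Hence $K$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G=G(\cA,w)$. We first show that $\tw(G)\geq w-1$. The \emph{wire} of an edge $e$ of $A$ is the path of $G$ consisting of $e$ and the two columns to which $e$ is attached. The wires are pairwise disjoint, and the wire of $e$ meets every ring at both ends of $e$.

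Let $S\subseteq V(G)$ with $|S|<w$, and let $Y$ be the set of edges of $A$ whose wires meet $S$. Then $|Y|<w$. By Lemma~\ref{lem:central}, $A-Y$ has a component $A_S$ whose vertex set is central. A single vertex is not central, because $A$ is $2$-connected. So every vertex of $A_S$ is incident with an edge of $A_S$.

Let $B_S$ be the union of the wires of the edges of $A_S$ and of those rings at vertices of $A_S$ that avoid $S$. Each vertex has $w$ rings, so at least one of them avoids $S$. Hence $B_S$ is a connected subgraph of $G-S$. For two such sets $S,S'$, the graphs $A_S$ and $A_{S'}$ share a vertex, by Lemma~\ref{lem:central}. At that vertex, a wire of $B_S$ meets a ring of $B_{S'}$. So the subgraphs $B_S$ pairwise intersect, and no set of fewer than $w$ vertices meets them all. Thus $\tw(G)\geq w-1$.

Now let $t$ be large, and take $s=\lfloor(t-19)/(k(k-1))\rfloor$. Then $t\geq N+19$, so $G$ has no $t\times t$ grid minor, by Lemma~\ref{lem:nogrid}. Since $k$ is fixed,
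\[
g(t)\geq2N+s-1=\Bigl(2+\frac1{k(k-1)}\Bigr)t-O(1).
\]
The theorem follows with $\varepsilon=1/k^2$.
\end{proof}

\end{document}
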